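\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\db{\bar\partial}
\def\eps{\varepsilon}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}

\title[Submersions and eigenvalues of one-forms]{Riemannian submersions and eigenvalues of one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if an eigen one-form of the Hodge Laplacian pulls back to an eigenform under a Riemannian submersion of closed manifolds, then the two eigenvalues agree. This settles the degree left open by Gilkey, Leahy and Park. The same conclusion holds in every degree when the horizontal distribution is integrable. For the Dolbeault Laplacian the answer is the opposite one: we construct Hermitian submersions of complex tori that multiply the eigenvalue of a $(0,1)$-form by any prescribed factor greater than one. As a result, we determine all pairs of eigenvalues that occur, in every degree and bidegree.
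\end{abstract}

\maketitle

\section{Introduction}

Riemannian submersions are one of the basic tools for relating the spectra of different manifolds. If $\pi:M\to B$ has minimal fibers, then every eigenfunction on $B$ pulls back to an eigenfunction on $M$ with the same eigenvalue. If, in addition, the horizontal distribution is integrable, the same is true for differential forms \cite{Wat73,GI78}. Gilkey and Park \cite{GP96} showed that these conditions are forced as soon as $\pi^*$ maps every eigenspace into some eigenspace. In that situation no eigenvalue changes.

A single eigenform can behave differently. Suppose that $M$ and $B$ are closed and that a non-zero $p$-form $\Phi$ on $B$ satisfies
\begin{equation}\label{eq:problem}
\Delta_B\Phi=\lambda\Phi,\qquad \Delta_M\pi^*\Phi=\mu\,\pi^*\Phi .
\end{equation}
For the Hopf fibration of the unit three-sphere, the area form of the base is such a form, with $\lambda=0$ and $\mu=4$ \cite{GLP96}. So one asks in which degrees $\mu$ can differ from $\lambda$. By the work of Gilkey, Leahy and Park \cite{GP96,GLP98}, one always has $\lambda\le\mu$, equality holds for $p=0$, and every pair $0\le\lambda<\mu$ occurs for each $p\ge2$. The case $p=1$ was not decided. It is recorded as open in the introduction of \cite{GKP05}, and we know of no later solution.

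The existing arguments stop short of this case for a definite reason. The operators $\Delta_M\pi^*$ and $\pi^*\Delta_B$ differ by terms involving the mean curvature of the fibers and the curvature of the horizontal distribution. For a function it suffices to evaluate this difference at an extremum. The examples with $p\ge 2$ come from the contraction of $\Phi$ with the curvature, which vanishes for a one-form. However, the curvature still acts on $d\Phi$, and the mean curvature may vary along the fibers. Equality was obtained in \cite{GLP98} when the horizontal distribution is integrable and $B$ is simply connected. The one-forms studied in \cite{DGP06} pull back to sums of two eigenforms, with eigenvalues $\lambda/2$ and $3\lambda/2$, and so do not satisfy \eqref{eq:problem}.

\medskip

In this paper we prove that \eqref{eq:problem} implies $\lambda=\mu$ for $p=1$, with no further hypothesis on the submersion (Theorem \ref{thm:one}). The main observation is that the value of $\pi^*\Phi$ on the mean curvature vector satisfies a transport equation, which forces it to vanish if $\lambda\ne\mu$. The remaining equations can then be averaged over the fibers. This replaces the mean curvature by a gradient on the base, to which a positivity argument of Gilkey, Leahy and Park applies. Averaging also removes the assumption of simple connectivity from the integrable case, in all degrees (Proposition \ref{prop:flat}).

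We then consider the Dolbeault Laplacian of a Hermitian submersion, for which the question was taken up in \cite{GLP99b}; see also the book \cite{GLP99a}. Here the transport equation is complex and has non-zero solutions. We show that the eigenvalue of a $(0,1)$-form \emph{can} change, even when the base is a flat torus and the fibers are elliptic curves (Theorem \ref{thm:example}). We are not aware of an earlier example in this bidegree. The full list of possible pairs $(\lambda,\mu)$ is given in Corollary \ref{cor:real} and Theorem \ref{thm:complex}. We claim novelty for its entries only in degree $1$ and bidegree $(0,1)$.

\section{Riemannian submersions and the codifferential}

We first fix notation and recall how the codifferential acts on a pullback.

Throughout, $\pi:M\to B$ is a Riemannian submersion of closed connected manifolds, not necessarily orientable. Forms are complex valued and inner products are linear in the first variable. We write $\delta$ for the adjoint of $d$ and $\Delta=d\delta+\delta d$.

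The connected components of the fibers form a finite Riemannian covering $B'\to B$ through which $\pi$ factors. Pulling back to $B'$ does not change eigenvalues, so we may and do assume that the fibers $F_b=\pi^{-1}(b)$ are connected.

Let $TM=V\oplus H$ be the splitting into vertical and horizontal vectors, and let $P$ be the projection onto $V$. The horizontal lift of a vector field $X$ on $B$ is denoted by $X_H$. A section of $\Lambda^rV^*\otimes\Lambda^sH^*$ is said to have \emph{vertical degree} $r$, and forms of vertical degree zero are called \emph{horizontal}.

\begin{defn}
Let $\{e_i\}$ and $\{E_a\}$ be local orthonormal frames of $V$ and $H$.
\begin{enumerate}
\item The \emph{mean curvature vector} is $\theta=(1-P)\sum_i\nabla_{e_i}e_i$.
\item The \emph{curvature} is the tensor $\Omega(X,Y)=-P[X,Y]$, for horizontal vector fields $X,Y$.
\item For a horizontal form $\alpha$ we put
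\[
\cC\alpha=\sum_{a<b}\Omega(E_a,E_b)^\flat\wedge\iota_{E_b}\iota_{E_a}\alpha,
\qquad \Xi\alpha=\iota_\theta\alpha+\cC\alpha .
\]
\end{enumerate}
\end{defn}

The form $\iota_\theta\alpha$ is horizontal. The \emph{curvature term} $\cC\alpha$ has vertical degree one, and it is zero when $\deg\alpha\le1$.

The flow of $X_H$ maps fibers to fibers. If $\nu$ is the Riemannian density of the fibers, the first variation formula gives
\begin{equation}\label{eq:variation}
\cL_{X_H}\nu=-\inn{\theta,X_H}\,\nu
\end{equation}
for real $X$. The density of $M$ is the product of $\nu$ with that of $B$, and hence
\begin{equation}\label{eq:div}
\dv_M X_H=\pi^*(\dv_BX)-\inn{\theta,X_H}.
\end{equation}

In general $\theta$ is not the lift of a vector field on $B$, but its average is easy to describe. The first assertion below is a special case of the compatibility of fiber integration with horizontal derivatives corrected by the mean curvature; see \cite[Section 4]{KS16}.

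\begin{lma}\label{lma:average}
Put $v(b)=\vol(F_b)$ and $G=-\grad\log v$. Then
\[
G_b=\frac1{v(b)}\int_{F_b}d\pi(\theta_x)\,d\nu(x).
\]
Consequently, if $\alpha$ and $\beta$ are forms on $B$ with $\iota_\theta\pi^*\alpha=\pi^*\beta$, then $\iota_G\alpha=\beta$.
\end{lma}

\begin{proof}
Let $A$ be the vector field defined by the right-hand side. Integrating \eqref{eq:div} over $M$ gives
\[
0=\int_B v\,\big(\dv X-\inn{A,X}\big)=-\int_B\inn{\grad v+vA,X}
\]
for every real $X$, so $A=G$. The hypothesis of the second assertion says that $\iota_{d\pi(\theta_x)}\alpha_b=\beta_b$ for every $x\in F_b$. It remains to average over $x$.
\end{proof}

The next formula is due to Gilkey and Park; see also \cite[Lemma 3.1]{GKP05}. We include a proof in our conventions.

\begin{prop}[Gilkey--Park \cite{GP96}]\label{prop:delta}
We have
\[
\delta_M\pi^*=\pi^*\delta_B+\Xi\pi^* .
\]
\end{prop}

\begin{proof}
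Let $\Phi$ be a real $p$-form on $B$. It suffices to test the identity against real $(p-1)$-forms $g\,\eta_1\wedge\dots\wedge\eta_r\wedge\pi^*\gamma$, where $g$ is a function on $M$ and the $\eta_i$ are one-forms vanishing on $H$.

If $r\ge2$, the differential of the test form has no horizontal part, and both sides give zero.

If $r=1$, we absorb $g$ into $\eta=\eta_1$. Since $d\eta(E_a,E_b)=\eta(\Omega(E_a,E_b))$, the horizontal part of $d(\eta\wedge\pi^*\gamma)$ is
\[
\sum_{a<b}\eta(\Omega(E_a,E_b))\,E_a^\flat\wedge E_b^\flat\wedge\pi^*\gamma .
\]
Its pointwise inner product with $\pi^*\Phi$ equals $\inn{\cC\pi^*\Phi,\eta\wedge\pi^*\gamma}$, as required.

If $r=0$, define a vector field $X$ on $B$ by $\xi(X)=\inn{\Phi,\xi\wedge\gamma}$ for real covectors $\xi$. Integration by parts on $B$ shows that $\dv X=\inn{\Phi,d\gamma}-\inn{\delta\Phi,\gamma}$. Using \eqref{eq:div} we obtain
\begin{align*}
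\int_M\inn{\pi^*\Phi,d(g\,\pi^*\gamma)}
&=\int_M \big(X_H(g)+g\,\pi^*\inn{\Phi,d\gamma}\big)\\
&=\int_M g\,\big(\pi^*\inn{\delta\Phi,\gamma}+\inn{\theta,X_H}\big).
\end{align*}
Finally, $\inn{\theta,X_H}=\inn{\pi^*\Phi,\theta^\flat\wedge\pi^*\gamma}=\inn{\iota_\theta\pi^*\Phi,\pi^*\gamma}$.
\end{proof}

Since $d$ commutes with $\pi^*$, it follows that $\Delta_M\pi^*-\pi^*\Delta_B=d\,\Xi\pi^*+\Xi\pi^*d$. Thus a solution of \eqref{eq:problem} satisfies
\begin{equation}\label{eq:change}
d(\Xi\pi^*\Phi)+\Xi\pi^*d\Phi=\eps\,\pi^*\Phi,\qquad \eps:=\mu-\lambda\in\R .
\end{equation}

\section{Rigidity of eigenvalues for the Hodge Laplacian}

Our aim in this section is to reduce \eqref{eq:change} to an equation on the base to which the following lemma applies. The lemma is the positivity argument of \cite{GP96,GLP98}, written in terms of Witten's deformation \cite{Wit82}.

\begin{lma}\label{lma:gradient}
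Let $G=\grad f$ for a smooth real function $f$ on $B$. Suppose that $\Phi\neq0$ satisfies
\[
\Delta_B\Phi=\lambda\Phi,\qquad (d\iota_G+\iota_Gd)\Phi=\eps\Phi
\]
with $\eps\in\R$. Then $\eps=0$.
\end{lma}

\begin{proof}
For $s\in\R$, let $\|\cdot\|_s$ be the $L^2$-norm with weight $e^{-sf}$. The corresponding adjoint of $d$ is $\delta_s=e^{sf}\delta e^{-sf}=\delta+s\,\iota_G$. By assumption $(d\delta_s+\delta_sd)\Phi=(\lambda+s\eps)\Phi$, so that
\[
(\lambda+s\eps)\|\Phi\|_s^2=\|d\Phi\|_s^2+\|\delta_s\Phi\|_s^2\ge0 .
\]
This holds for all real $s$ only if $\eps=0$.
\end{proof}

We first show that the mean curvature alone never changes an eigenvalue.

\begin{prop}\label{prop:flat}
Let $\Phi\ne0$ be a $p$-form satisfying \eqref{eq:problem}. If $\cC\pi^*\Phi=0$ and $\cC\pi^*d\Phi=0$, then $\lambda=\mu$. In particular, no eigenvalue changes when the horizontal distribution is integrable.
\end{prop}

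\begin{proof}
The form $u=\iota_\theta\pi^*\Phi$ is horizontal, and by \eqref{eq:change} so is
\[
du=\eps\,\pi^*\Phi-\iota_\theta\pi^*d\Phi .
\]
Hence $\iota_Wu=0$ and $\cL_Wu=0$ for every vertical vector field $W$. As the fibers are connected, $u=\pi^*\beta$ for a form $\beta$ on $B$. We now have
\[
\iota_\theta\pi^*\Phi=\pi^*\beta,\qquad \iota_\theta\pi^*d\Phi=\pi^*(\eps\Phi-d\beta).
\]
Lemma \ref{lma:average} gives $\iota_G\Phi=\beta$ and $\iota_Gd\Phi=\eps\Phi-d\beta$. Therefore $(d\iota_G+\iota_Gd)\Phi=\eps\Phi$, and $\eps=0$ by Lemma \ref{lma:gradient}.
\end{proof}

For a one-form, the term $\cC\pi^*d\Phi$ in \eqref{eq:change} can compensate for a variation of $u$ along the fibers, so this proof does not apply. We eliminate that term by evaluating the equation on $\theta$.

\begin{thm}\label{thm:one}
Let $\pi:M\to B$ be a Riemannian submersion of closed manifolds. If a non-zero one-form $\Phi$ on $B$ satisfies $\Delta_B\Phi=\lambda\Phi$ and $\Delta_M\pi^*\Phi=\mu\,\pi^*\Phi$, then $\lambda=\mu$.
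\end{thm}

\begin{proof}
Passing to the real or imaginary part, we may assume that $\Phi$ is real. Suppose that $\eps=\mu-\lambda\ne0$, and consider the real function
\[
u=(\pi^*\Phi)(\theta)\in C^\infty(M).
\]
Since $\cC\pi^*\Phi=0$, equation \eqref{eq:change} reads
\begin{equation}\label{eq:one}
du+\iota_\theta\pi^*d\Phi+\cC\pi^*d\Phi=\eps\,\pi^*\Phi .
\end{equation}
Evaluate both sides on $\theta$. The second term gives zero by antisymmetry. The third term gives zero because it vanishes on horizontal vectors. We are left with
\begin{equation}\label{eq:transport}
\theta(u)=\eps u .
\end{equation}
The left-hand side vanishes at a maximum and at a minimum of $u$. Since $\eps\ne0$, both extreme values are zero, and so $u=0$ on $M$.

The definition of $u$ and the horizontal part of \eqref{eq:one} now give
\[
\iota_\theta\pi^*\Phi=0,\qquad \iota_\theta\pi^*d\Phi=\pi^*(\eps\Phi).
\]
By Lemma \ref{lma:average} we have $\iota_G\Phi=0$ and $\iota_Gd\Phi=\eps\Phi$. Lemma \ref{lma:gradient} then yields $\eps=0$, a contradiction.
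\end{proof}

We say that a pair $(\lambda,\mu)$ \emph{occurs in degree $p$} if \eqref{eq:problem} holds for some Riemannian submersion of closed manifolds and some non-zero $p$-form.

\begin{cor}\label{cor:real}
For $p\le1$, a pair occurs in degree $p$ if and only if $0\le\lambda=\mu$. For $p\ge2$, it occurs if and only if $0\le\lambda\le\mu$.
\end{cor}

\begin{proof}
On a suitably scaled flat torus, a character times a parallel form is an eigenform with any given degree and any given eigenvalue $\lambda\ge0$. Projections from Riemannian products therefore realize all pairs with $\lambda=\mu$. No other pairs occur for $p\le1$, by Proposition \ref{prop:flat} and Theorem \ref{thm:one}. For $p\ge2$, the inequality $\lambda\le\mu$ and the existence of examples for all $0\le\lambda<\mu$ are the results of \cite{GP96,GLP98} quoted in the introduction; see also \cite[Theorems 1.2 and 1.3]{GKP05}.
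\end{proof}

\begin{rem}
Theorem \ref{thm:one} is a global statement. It fails for complete manifolds, even when the fibers are compact and $\Phi$ and $\theta$ are bounded. Let $B=\R^2$ carry the hyperbolic metric $g_B=dt^2+e^{2t}dx^2$, and give $M=B\times S^1$ the metric $g_B+e^{-2ct}dy^2$. The form $\Phi=e^tdx$ is coclosed and $d\Phi$ is the area form, so $\Delta_B\Phi=0$. Here $\theta=c\,\partial_t$ and $\Omega=0$. Proposition \ref{prop:delta}, which is a local identity, gives $\Delta_M\pi^*\Phi=c\,\pi^*\Phi$.
\end{rem}

\section{Hermitian submersions and the Dolbeault Laplacian}

From now on $M$ and $B$ are closed Hermitian manifolds and $\pi$ is a \emph{Hermitian submersion}, that is, a holomorphic Riemannian submersion. We put $\Box=\db\db^*+\db^*\db$ and study non-zero $(p,q)$-forms with
\begin{equation}\label{eq:problemC}
\Box_B\Phi=\lambda\Phi,\qquad \Box_M\pi^*\Phi=\mu\,\pi^*\Phi .
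\end{equation}

The complex structure preserves $V$ and $H$, so the decompositions of forms by bidegree and by vertical degree are compatible. Write $X''$ for the $(0,1)$-part of a vector field $X$, and $\cC''$ for the part of $\cC$ of bidegree $(0,-1)$. The part of bidegree $(0,-1)$ of Proposition \ref{prop:delta} is
\[
\db_M^*\pi^*=\pi^*\db_B^*+\Xi''\pi^*,\qquad \Xi''=\iota_{\theta''}+\cC'' .
\]
So, for an eigenform $\Phi$ with eigenvalue $\lambda$, the second equation in \eqref{eq:problemC} is equivalent to
\begin{equation}\label{eq:changeC}
\db(\Xi''\pi^*\Phi)+\Xi''\pi^*\db\Phi=\eps\,\pi^*\Phi,\qquad\eps=\mu-\lambda .
\end{equation}

Both lemmas carry over. Since $d\pi$ is complex linear, Lemma \ref{lma:average} holds with $\theta''$ and $G''$ in place of $\theta$ and $G$. The adjoint of $\db$ for the weight $e^{-sf}$ is $\db^*+s\,\iota_{G''}$. Hence Lemma \ref{lma:gradient} holds, with the same proof, for $\Box$, $\db$ and $G''$ in place of $\Delta$, $d$ and $G$.

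We begin with the restrictions on $\lambda$ and $\mu$.

\begin{prop}\label{prop:restrictions}
Let $\Phi\ne0$ be a $(p,q)$-form satisfying \eqref{eq:problemC}. Then $\lambda\le\mu$. Equality holds in each of the following cases:
\begin{enumerate}
\item $q=0$;
\item $\cC''\pi^*\Phi=0$ and $\cC''\pi^*\db\Phi=0$;
\item $(p,q)=(0,1)$ and $\db\Phi=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For the inequality we use the fiber products of \cite{GLP98}. Let $\pi_n:M_n\to B$ be the $n$-fold fiber product of $M$ over $B$, with holomorphic projections $\mathrm{pr}_i:M_n\to M$. Its tangent bundle is the direct sum of the bundles $\mathrm{pr}_i^*V$ and the bundle of tuples $(X_H,\dots,X_H)$. Declare these summands orthogonal, and give the last one the metric of $B$. Then $\pi_n$ is a Hermitian submersion with curvature $(\Omega,\dots,\Omega)$. Its fiber density is a product, so the mean curvatures add by \eqref{eq:variation}. Thus
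\[
\Xi_n''\pi_n^*=\sum_{i=1}^n\mathrm{pr}_i^*\,\Xi''\pi^* .
\]
By \eqref{eq:changeC}, $\pi_n^*\Phi$ is an eigenform with eigenvalue $\lambda+n\eps$. This number is non-negative for all $n$, so $\eps\ge0$.

In case (1) we have $\Xi''\pi^*\Phi=0$ and $\iota_{G''}\Phi=0$. The horizontal part of \eqref{eq:changeC} is $\iota_{\theta''}\pi^*\db\Phi=\eps\,\pi^*\Phi$. Lemma \ref{lma:average} gives $\iota_{G''}\db\Phi=\eps\Phi$, and Lemma \ref{lma:gradient} gives $\eps=0$.

In case (2), both $u=\iota_{\theta''}\pi^*\Phi$ and $\db u=\eps\,\pi^*\Phi-\iota_{\theta''}\pi^*\db\Phi$ are horizontal. Over a holomorphic chart of $B$, write $u=\sum u_{IJ}\,\pi^*(dz^I\wedge d\bar z^J)$. Since $\db u$ is horizontal, the functions $u_{IJ}$ are holomorphic along the fibers. These are compact and connected, so $u=\pi^*\beta$ for a form $\beta$ on $B$. Lemma \ref{lma:average} gives $\iota_{G''}\Phi=\beta$ and $\iota_{G''}\db\Phi=\eps\Phi-\db\beta$. Again $\eps=0$ by Lemma \ref{lma:gradient}.

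Case (3) is a special case of (2).
\end{proof}

The assumption $\db\Phi=0$ in case (3) cannot be dropped.

\begin{thm}\label{thm:example}
Let $0<\lambda<\mu$. There are a flat complex torus $B$ of dimension three, an elliptic curve $E$, and a Hermitian metric on $M=B\times E$ such that the projection $M\to B$ is a Hermitian submersion and \eqref{eq:problemC} holds for a nowhere vanishing $(0,1)$-form $\Phi$.
\end{thm}

\begin{proof}
Multiplying both metrics by $c>0$ divides both eigenvalues by $c$. It is therefore enough to treat $\lambda=1$ and $\mu=1+a^2$, where $a>0$.

Let $E$ be the quotient of $\C$ by the lattice $2\pi(\Z+i\Z)$, and let $B=E^3$ with coordinates $z_1,z_2,z_3$. Put $t=z_3+\bar z_3$ and
\begin{gather*}
\phi^1=d\bar z_3,\qquad
\phi^2=-\sin t\,d\bar z_1+\cos t\,d\bar z_2,\\
\phi^3=\cos t\,d\bar z_1+\sin t\,d\bar z_2 .
\end{gather*}
We give $B$ the flat metric for which the $d\bar z_j$ are orthonormal. The $\phi^j$ are then orthonormal as well. The dual frame of $T^{0,1}B$ is
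\begin{gather*}
Z_1=\partial_{\bar z_3},\qquad
Z_2=-\sin t\,\partial_{\bar z_1}+\cos t\,\partial_{\bar z_2},\\
Z_3=\cos t\,\partial_{\bar z_1}+\sin t\,\partial_{\bar z_2}.
\end{gather*}
These vector fields are divergence free, and
\begin{equation}\label{eq:structure}
\db\phi^3=\phi^1\wedge\phi^2,\qquad [Z_1,Z_2]=-Z_3 .
\end{equation}
We take $\Phi=\phi^3$. On $B$ the operator $\Box$ acts on the coefficients of the $d\bar z_j$ as $-\sum_k\partial_{z_k}\partial_{\bar z_k}$, so $\Box_B\Phi=\Phi$.

We keep the notation $\phi^j$ and $Z_j$ on the product $M=B\times E$. Let $\zeta$ be the coordinate on the last factor, and put
\[
U=\partial_{\bar\zeta},\qquad \sigma=e^{\bar\zeta-\zeta},\qquad \eta=d\bar\zeta-a\bar\sigma\,\phi^3 .
\]
The function $\sigma$ is well defined on $E$, with $|\sigma|=1$, $U\sigma=\sigma$ and $U\bar\sigma=-\bar\sigma$. Give $M$ the Hermitian metric for which $\phi^1,\phi^2,\phi^3,\eta$ are orthonormal. The dual frame is
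\[
Z_1,\qquad Z_2,\qquad L=Z_3+a\bar\sigma\,U,\qquad U .
\]
The last vector is vertical and the first three project to the orthonormal frame $Z_1,Z_2,Z_3$. Hence $\pi$ is a Hermitian submersion. Moreover,
\[
\phi^1\wedge\phi^2\wedge\phi^3\wedge\eta=\pm\,d\bar z_1\wedge d\bar z_2\wedge d\bar z_3\wedge d\bar\zeta,
\]
so the Riemannian measure of $M$ is a constant multiple of Lebesgue measure. In particular $\dv Z_j=0$ and $\dv L=-a\bar\sigma$.

We compute the two summands of $\Box_M\phi^3$. For every function $g$ on $M$,
\[
\int_M\inn{\db g,\phi^3}=\int_M L(g)=\int_M g\,a\bar\sigma .
\]
Thus $\db^*\phi^3=a\sigma$, and
\begin{equation}\label{eq:first}
\db\db^*\phi^3=a\sigma\,d\bar\zeta=a^2\phi^3+a\sigma\,\eta .
\end{equation}
Next, for every $(0,1)$-form $\alpha$ on $M$, we obtain from \eqref{eq:structure} that
\begin{align*}
\int_M\inn{\db\alpha,\db\phi^3}
&=\int_M\Big(Z_1\big(\alpha(Z_2)\big)-Z_2\big(\alpha(Z_1)\big)+\alpha(Z_3)\Big)\\
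&=\int_M\alpha(L-a\bar\sigma\,U)=\int_M\inn{\alpha,\phi^3-a\sigma\,\eta}.
\end{align*}
Therefore
\begin{equation}\label{eq:second}
\db^*\db\phi^3=\phi^3-a\sigma\,\eta .
\end{equation}
The terms in $\eta$ cancel in the sum of \eqref{eq:first} and \eqref{eq:second}, and $\Box_M\phi^3=(1+a^2)\phi^3$.
\end{proof}

We can now give the complete answer for the Dolbeault Laplacian.

\begin{thm}\label{thm:complex}
The equations \eqref{eq:problemC} hold for some Hermitian submersion of closed manifolds and some non-zero $(p,q)$-form if and only if
\[
\begin{cases}
0\le\lambda=\mu, & \text{when } q=0,\\
\lambda=\mu=0\ \text{ or }\ 0<\lambda\le\mu, & \text{when } (p,q)=(0,1),\\
0\le\lambda\le\mu, & \text{when } q\ge1 \text{ and } p+q\ge2 .
\end{cases}
\]
\end{thm}

\begin{proof}
Necessity follows from Proposition \ref{prop:restrictions}, since $\lambda=0$ implies $\db\Phi=0$. All pairs with $\lambda=\mu$ are realized by products of flat complex tori. The remaining pairs in bidegree $(0,1)$ are realized by Theorem \ref{thm:example}.

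For the last line we use two classical bundles of elliptic curves over complex tori. The Iwasawa manifold has an invariant $(1,0)$-coframe with $d\omega^1=d\omega^2=0$ and $d\omega^3=\omega^1\wedge\omega^2$. A primary Kodaira surface has one with $d\omega^1=0$ and $d\omega^2=\omega^1\wedge\bar\omega^1$. Declaring these coframes orthonormal makes the bundle projections Hermitian submersions onto flat tori.

Put $\beta=\bar\omega^3$ in the first case and $\beta=\omega^2$ in the second. Then $\Psi=\db\beta$ has length one and is the pullback of a parallel form of bidegree $(0,2)$ or $(1,1)$, respectively. The form $\db^*\Psi$ is invariant, and pairing it with invariant forms shows that $\db^*\Psi=\beta$. Hence $\Box\Psi=\Psi$. For $\lambda<\mu$ we rescale the metrics so that $\Box\Psi=(\mu-\lambda)\Psi$.

If $q\ge2$ we use the first example, and if $q=1$ and $p\ge1$ the second. Take the product of both total space and base with a flat complex torus carrying an eigenform $\gamma$ with eigenvalue $\lambda$, of bidegree $(p,q-2)$ or $(p-1,0)$, respectively. Eigenvalues of $\Box$ add on Hermitian products, so $\Psi\wedge\gamma$ realizes the pair $(\lambda,\mu)$.
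\end{proof}

\begin{rem}
The example in Theorem \ref{thm:example} shows which step of the proof of Theorem \ref{thm:one} is special to the real case. By \eqref{eq:div} we have $\theta''=a\sigma L$, and hence $u=(\pi^*\Phi)(\theta'')=a\sigma$. This function satisfies
\[
\theta''(u)=a^2u,
\]
which is the complex form of \eqref{eq:transport}. It has constant non-zero modulus, which would be impossible for a real vector field. Its derivative along the fibers is the term $a\sigma\eta$ in \eqref{eq:first}, and this is cancelled by the curvature term $\cC''\pi^*\db\Phi=-a\sigma\eta$ in \eqref{eq:second}.

By Proposition \ref{prop:restrictions}(3) there is no such example over a complex curve. We have not determined whether there is one over a complex surface.
\end{rem}

\end{document}
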